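\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\wh}{\widehat}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf 1}

\title{A Short Proof of Uniform Calibration\\ for Fr\'echet Mean Sets}
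\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Miyazaki's theorem that localized multiplier
calibration covers the whole Fr\'echet mean set uniformly, and does so
exactly when low-risk directions approach the binding class. The hypotheses
and conclusions are unchanged. Grouping the observations by their rounded
multipliers reduces the multiplier approximation directly to the Donsker
assumption, without finite nets or asymptotic equicontinuity. One elementary
convexity property gives all the regularity needed of Gaussian suprema.
The selected comparisons are then enclosed between two nonrandom classes.
The theorems on global calibration and on the binding limit follow in a few
more lines.
\end{abstract}

\noindent\textbf{Keywords:} Fr\'echet mean; Gaussian supremum; moment
selection; multiplier bootstrap; uniform inference.

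\section{Introduction}

A law on a metric space may have many Fr\'echet means.
\citet{Miyazaki2026} covers all of them at once by inverting studentized
comparisons of risk, in the tradition of inference for sets of minimizers
\citep{CHT2007,RomanoShaikh2010} and generalized moment selection
\citep{AndrewsSoares2010}. The main result of that paper, its Theorem~3.2,
concerns a multiplier cutoff computed from comparisons selected by the data.
Coverage is asymptotically at least nominal, uniformly over a class of laws.
Under a further condition on low-risk directions, the cutoff approaches an
oracle value and coverage is uniformly exact. We prove the whole theorem by a
shorter route.

The original proof, the only one we know, draws on nine lemmas. It obtains a
uniform conditional multiplier central limit theorem from Sudakov's
minoration, the Hoffmann-J\o rgensen and multiplier inequalities,
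equicontinuity, and covariance estimates on finite nets. It controls
quantiles by Gaussian anti-concentration, small-ball positivity and
isoperimetry. Exactness then comes from Hausdorff convergence of a random
class of directions.

We replace each of these three steps. First, after the multipliers are
rounded to finitely many values, the multiplier process is a linear
combination of independent empirical processes, and the Donsker assumption
applies to each as it stands. Second, the distribution function of a
unit-variance Gaussian supremum is a convex function of the standard normal
distribution function. Convexity survives weak limits, so uniformity reduces
to Slutsky's lemma along subsequences. Third, quantiles are monotone in the
index class, so it is enough to enclose the selected class between two
nonrandom ones. The proof has four lemmas. Beyond basic probability, it
imports only the Efron--Stein inequality and the symmetrization and
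contraction inequalities.

Several devices are borrowed. Testing a conditional limit with two
independent sets of multipliers goes back to \citet{Hoeffding1952}; see
\citet{BucherKojadinovic2019}. Lemma~\ref{lem:moments} proves a simple case
of the classical multiplier inequality
\citep{GineZinn1984,LedouxTalagrand1986}, starting from a variance bound of
the kind in \citet{deAcosta1981}. The density formula behind the convexity
is known \citep{Ylvisaker1968,CCK2015}, and subsequence arguments for uniform
coverage are standard \citep{AndrewsSoares2010}. The geometric facts in
Section~\ref{sec:geometry} and the idea of retaining a nonrandom low-slack
class are Miyazaki's, and Lemma~\ref{lem:enclosure} adapts Lemma~B.2 of that
paper. All of these are proved here in the form we use.

\section{Risk inversion and binding directions}

\subsection{Confidence sets}

Let $(\cQ,d)$ be a Polish metric space. For a law $R$ with finite second
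moment, put
\[
 F_R(q)\coloneqq\int d^2(y,q)\,dR(y),\qquad
 \sigma_R^2(q,r)\coloneqq\Var_{Y\sim R}\{d^2(Y,q)-d^2(Y,r)\}.
\]
The observations $Y_1,\ldots,Y_n$ are independent with such a law $P$. When
$R$ is their empirical law $P_n$, we write $F_n$ and $\wh\sigma_n$. The
infima of $F_P$ and $F_n$ are $F_P^\star$ and $F_n^\star$. Put
$M_P(\delta)\coloneqq\{q:F_P(q)\le F_P^\star+\delta\}$. The mean set
$M_P\coloneqq M_P(0)$ is assumed nonempty. Throughout, $0<\alpha<1/2$,
$q_p(Z)\coloneqq\inf\{t:\pr(Z\le t)\ge p\}$, $x_+\coloneqq\max(x,0)$ and
$\sup\varnothing=-\infty$.

A cutoff $c\ge0$ determines the confidence set
\[
 \mathcal C_n(c)\coloneqq
 \{q:n^{1/2}\{F_n(q)-F_n(r)\}\le c\,\wh\sigma_n(q,r)\text{ for all }r\in\cQ\}.
\]
For $\wh\sigma_n(q,r)>0$, put
$T_n(q,r)\coloneqq n^{1/2}\{F_n(q)-F_n(r)\}/\wh\sigma_n(q,r)$. Let
$T_n(M_P)$ be the supremum of $T_n(m,r)$ over such pairs with $m\in M_P$.

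\subsection{Regularity and the oracle cutoff}

For $\sigma_P(q,r)>0$, the direction of the pair $(q,r)$ is
\[
 h_{q,r}\coloneqq
 \frac{d^2(\cdot,q)-d^2(\cdot,r)-\{F_P(q)-F_P(r)\}}{\sigma_P(q,r)}.
\]
Writing $h_{q,r}$ always presupposes $\sigma_P(q,r)>0$. Let $\cH_P$ be the
class of all directions, with the $L^2(P)$ distance $\rho_P$; bars denote
$L^2(P)$ closures. For $m\in M_P$, the slack of $(m,r)$ is
$\lambda_P(m,r)\coloneqq\{F_P(r)-F_P(m)\}/\sigma_P(m,r)\ge0$. The low-slack
classes and the binding class are
\[
 \cA_P(\eta)\coloneqq\{h_{m,r}:m\in M_P,\ \lambda_P(m,r)\le\eta\},\qquad
 \cH_{P,0}\coloneqq\bigcap_{\eta>0}\overline{\cA_P(\eta)}.
\]

Put $\G_nh\coloneqq n^{-1/2}\sum_ih(Y_i)$, and let $\G_P$ be the centred
Gaussian process on $\cH_P$ with covariance $P(hg)$. We write $\|z\|$ for the
norm of $\ell^\infty(\cH_P)$ and $\sup_Az$ for $\sup_{h\in A}z(h)$. For a
nonempty class $\cP$ of laws as above, define
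\[
 \beta_k\coloneqq\sup_{P\in\cP}\sup_f|\E_Pf(\G_k)-\E f(\G_P)|,
\]
where $f$ ranges over the $1$-Lipschitz maps from $\ell^\infty(\cH_P)$ to
$[-1,1]$, with outer expectations if needed. The following is Assumption~1 of
\citet{Miyazaki2026}, written out in full.

\begin{assumption}[Uniform Donsker and pre-Gaussian conditions]
\label{ass}
Each $\cH_P$, $P\in\cP$, is nonempty, and:
\begin{enumerate}[(a)]
\item each $\G_P$ has bounded, uniformly $\rho_P$-continuous paths,
$\sup_{P\in\cP}\E\|\G_P\|<\infty$, and $\beta_k\to0$;
\item the classes $\cH_P$ have measurable envelopes $H_P$ with
$\lim_{L\to\infty}\sup_{P\in\cP}P(H_P^2\ind\{H_P>L\})=0$;
\item $\lim_{\delta\downarrow0}\sup_{P\in\cP}
\E\sup_{\rho_P(h,g)<\delta}|\G_P(h)-\G_P(g)|=0$.
\end{enumerate}
\end{assumption}

Extend $\G_P$ by continuity to $\overline{\cH_P}$, and put
$T_P^0\coloneqq\sup_{\cH_{P,0}}\G_P$. When $\cH_{P,0}\ne\varnothing$, the
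oracle cutoff is $c_{P,\alpha}^0\coloneqq q_{1-\alpha}(T_P^0)$. The three
theorems below are those of \citet{Miyazaki2026} and keep their original
numbers. Theorem~\ref{thm:local} is our object, and its proof uses neither of
the other two.

\begin{theorem}[Binding limit]
\label{thm:binding}
Let Assumption~\ref{ass} hold for $\cP=\{P\}$. Then
$T_n(M_P)\rightsquigarrow T_P^0$ if $\cH_{P,0}\ne\varnothing$, and
$T_n(M_P)\to_p-\infty$ otherwise.
\end{theorem}

\section{Uniform calibration}

\subsection{Global calibration}

The multipliers $\xi_1,\ldots,\xi_n$ are i.i.d.\ $N(0,1)$ and independent of
the sample. For $\wh\sigma_n(q,r)>0$, put
\[
 T_n^\#(q,r)\coloneqq\frac1{n^{1/2}\wh\sigma_n(q,r)}\sum_{i=1}^n
 \xi_i\bigl[d^2(Y_i,q)-d^2(Y_i,r)-\{F_n(q)-F_n(r)\}\bigr].
\]
The \emph{cutoff of a set of such pairs} is the $(1-\alpha)$-quantile, given
the sample, of $(\sup T_n^\#)_+$, the supremum being over that set. Let
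$c_n^G$ be the cutoff of all pairs with $\wh\sigma_n>0$, and put
$C_n^G\coloneqq\mathcal C_n(c_n^G)$ and
$c_{P,\alpha}^G\coloneqq q_{1-\alpha}(\sup_{\cH_P}\G_P)$.

\begin{theorem}[Global calibration]
\label{thm:global}
Under Assumption~\ref{ass}, $c_{P,\alpha}^G>0$ and, for each $\epsilon>0$,
\[
 \liminf_n\inf_{P\in\cP}\pr_P(M_P\subseteq C_n^G)\ge1-\alpha,\qquad
 \sup_{P\in\cP}\pr_P(|c_n^G-c_{P,\alpha}^G|>\epsilon)\to0.
\]
\end{theorem}

\subsection{Localized calibration}

Fix positive nonrandom sequences with
\begin{equation}
 b_n\to\infty,\qquad\tau_n\to\infty,\qquad
 b_n=o(n^{1/2}),\qquad\tau_n=o(n^{1/2}).
 \label{eq:tuning}
\end{equation}
The anchors and the selected pairs are
\begin{align*}
 \wh M_n&\coloneqq\{q:F_n(q)\le(1+n^{-1/2}b_n)F_n^\star\},\\
 \wh{\mathcal B}_n&\coloneqq
 \{(q,r):q\in\wh M_n,\ \wh\sigma_n(q,r)>0,\ T_n(q,r)\ge-\tau_n\}.
\end{align*}
Let $c_n^{\mathrm L}$ be the cutoff of $\wh{\mathcal B}_n$, and put
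$C_n^{\mathrm L}\coloneqq\mathcal C_n(c_n^{\mathrm L})$. For
$\cH_{P,0}\ne\varnothing$ and $\delta>0$, define
\[
 \mathcal S_P(\delta)\coloneqq\overline{\{h_{q,r}:q,r\in M_P(\delta)\}},\qquad
 \omega_P(\delta)\coloneqq
 \sup_{g\in\mathcal S_P(\delta)}\inf_{h\in\cH_{P,0}}\rho_P(g,h).
\]

\begin{theorem}[Localized calibration]
\label{thm:local}
Under Assumption~\ref{ass} and \eqref{eq:tuning},
\[
 \liminf_n\inf_{P\in\cP}\pr_P(M_P\subseteq C_n^{\mathrm L})\ge1-\alpha.
\]
Suppose further that the laws in a nonempty subclass $\cP_s\subseteq\cP$ have
nonempty binding classes and satisfy
\begin{equation}
 \lim_{u\downarrow0}\sup_{P\in\cP_s}\omega_P(uF_P^\star)=0.
 \label{eq:secants}
\end{equation}
Then, for each $\epsilon>0$,
\[
 \sup_{P\in\cP_s}\pr_P(|c_n^{\mathrm L}-c_{P,\alpha}^0|>\epsilon)\to0,\qquad
 \sup_{P\in\cP_s}|\pr_P(M_P\subseteq C_n^{\mathrm L})-(1-\alpha)|\to0.
\]
\end{theorem}

\begin{remark}[What the proof uses]
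Assumption~\ref{ass}(c) enters only in the second half of
Theorem~\ref{thm:local}. Normality of the multipliers is not needed either.
The proof applies unchanged to symmetric i.i.d.\ multipliers with variance
one and $\int_0^\infty\pr(|\xi_1|>t)^{1/2}\,dt<\infty$, such as random signs.
\end{remark}

\appendix

\section{Preliminaries}

Assumption~\ref{ass} is in force from now on. If a uniform assertion above
failed, it would fail by a fixed amount along some sample sizes
$n_j\to\infty$ and laws $P_j$. We therefore let $n$ run through an arbitrary
subsequence, \emph{allow $P\in\cP$ to depend on $n$}, and prove each
assertion along a further subsequence.

\subsection{Loss geometry}
\label{sec:geometry}

Factor the difference of squares, and apply the triangle and Minkowski
inequalities. This gives
\begin{equation}
 \sigma_R(q,r)\le d(q,r)\{F_R(q)^{1/2}+F_R(r)^{1/2}\}
 \le\{F_R(q)^{1/2}+F_R(r)^{1/2}\}^2\le2\{F_R(q)+F_R(r)\}.
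 \label{eq:scale}
\end{equation}
For $0\le t\le1/4$ we have $(1+2t)/(1-2t)\le1+8t$, and hence
\begin{equation}
 F_R(r)-F_R(q)\le t\sigma_R(q,r)\quad\Longrightarrow\quad
 F_R(r)\le(1+8t)F_R(q).
 \label{eq:ratio}
\end{equation}

If $\sigma_P(q,r)=0$, the continuous function $d^2(\cdot,q)-d^2(\cdot,r)$ is
constant on the support of $P$. We discard the null event that an observation
falls outside this support. Then, for all pairs at once,
\begin{equation}
 \sigma_P(q,r)=0\quad\Longrightarrow\quad
 \wh\sigma_n(q,r)=0\ \text{ and }\ F_n(q)-F_n(r)=F_P(q)-F_P(r).
 \label{eq:zero}
\end{equation}
Also $F_P^\star>0$, since otherwise $P$ is a point mass and $\cH_P$ is empty.

The function $F_P^{1/2}$ is $1$-Lipschitz, and the pseudometric $\sigma_P$ is
continuous by \eqref{eq:scale}. So $h_{q,r}$ is continuous in $(q,r)$, both
pointwise and in $L^2(P)$. As $\cQ^2$ is separable, all suprema below over
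nonrandom sets reduce to countable ones and are measurable. Quantities that
involve the selected pairs will be bounded by measurable ones, so the
conclusions hold for inner and outer probability alike.

\subsection{Studentization and multipliers}

We use two textbook inequalities.
\begin{enumerate}[(I)]
\item \emph{Efron--Stein} \citep[Theorem~3.1]{BLM2013}. Let $V$ and
$V_1,\ldots,V_k$ be square-integrable functions of independent variables
$Y_1,\ldots,Y_k$, where $V_i$ does not involve $Y_i$. Then
$\Var V\le\sum_i\E(V-V_i)^2$.
\item \emph{Symmetrization and contraction}
\citep[Lemma~6.3 and Theorem~4.12]{LedouxTalagrand1991}. Let $\varphi$ be
$\kappa$-Lipschitz with $\varphi(0)=0$, and let $\zeta_i$ be independent
random signs, independent of the sample. For a countable class of functions
$h$ with an integrable envelope,
\[
 \E\sup_h\Bigl|\sum_i\{\varphi(h(Y_i))-P\varphi(h)\}\Bigr|
 \le4\kappa\,\E\sup_h\Bigl|\sum_i\zeta_ih(Y_i)\Bigr|.
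\]
\end{enumerate}
For weights $w=(w_1,\ldots,w_n)$, define
\[
 \G_n[w]h\coloneqq n^{-1/2}\sum_iw_ih(Y_i),\qquad
 \Delta_n\coloneqq\sup_{\sigma_P(q,r)>0}
 \left|\frac{\wh\sigma_n(q,r)}{\sigma_P(q,r)}-1\right|.
\]

\begin{lemma}[First moments and studentization]
\label{lem:moments}
There is $B<\infty$ that bounds $\E\|\G_P\|$ and $\E_P\|\G_k\|$ for all
$P\in\cP$ and $k\ge1$. For i.i.d.\ weights independent of the sample,
\begin{equation}
 \E\|\G_n[w]\|\le2B\int_0^\infty\pr(|w_1|>t)^{1/2}\,dt.
 \label{eq:weights}
\end{equation}
Moreover, $\Delta_n\to_p0$.
\end{lemma}

\begin{proof}
Put $v=\sup_PPH_P^2<\infty$ and $V=\|\G_k\|$. Deleting the $i$th summand
changes $V$ by at most $k^{-1/2}H_P(Y_i)$, so $\Var V\le v$ by (I). Choose
$L_0\ge1$ with $\sup_P\E\|\G_P\|\le L_0/4$. If $\beta_k\le1/4$, the test
function $\min(\|z\|/L_0,1)$ gives $\pr_P(V>L_0)\le1/2$, whereas Chebyshev's
inequality gives $\pr_P(V<\E_PV-2v^{1/2})\le1/4$. Hence
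$\E_PV\le L_0+2v^{1/2}$. For the finitely many other $k$, use
$\E_PV\le(kv)^{1/2}$. This provides $B$.

Next,
\[
 \sum_iw_ih(Y_i)=\int_0^\infty
 \Bigl\{\sum_{i:\,w_i>t}h(Y_i)-\sum_{i:\,w_i<-t}h(Y_i)\Bigr\}\,dt.
\]
Given the weights, each inner sum has expected norm at most $BN_t^{1/2}$,
where $N_t=\#\{i:|w_i|>t\}$. Since
$\E N_t^{1/2}\le\{n\pr(|w_1|>t)\}^{1/2}$, this proves \eqref{eq:weights}.

Finally, apply (II) to $\varphi(x)=\min(x^2,L^2)$, and \eqref{eq:weights} to
random signs:
\[
 \E_P\sup_{h\in\cH_P}|P_nh^2-1|\le16LBn^{-1/2}+2P(H_P^2\ind\{H_P>L\}).
\]
Letting $n\to\infty$ and then $L\to\infty$ shows that the left side tends to
zero. For $h=h_{q,r}$,
$\wh\sigma_n^2(q,r)/\sigma_P^2(q,r)=P_nh^2-n^{-1}(\G_nh)^2$. Thus
$\Delta_n\to_p0$.
\end{proof}

Let $\bar\xi$ be the average of the multipliers, and put
$\G_n^\#\coloneqq\G_n[\xi]-\bar\xi\,\G_n$. We write $\E_\xi$ for expectation
given the sample.

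\begin{lemma}[Multiplier approximation]
\label{lem:multiplier}
Let $A_n\subseteq\cH_P$ be nonempty and nonrandom, and let
$f:\mathbb R\to[-1,1]$ be $1$-Lipschitz. Then
$\E_\xi f(\sup_{A_n}\G_n^\#)-\E f(\sup_{A_n}\G_P)\to_p0$.
\end{lemma}

\begin{proof}
The functional $\Lambda(z)=f(\sup_{A_n}z)-\E f(\sup_{A_n}\G_P)$ is
$1$-Lipschitz, with $|\Lambda|\le2$ and $\E\Lambda(\G_P)=0$. Since
$\E\|\bar\xi\,\G_n\|\le Bn^{-1/2}$, it suffices to show that
\begin{equation}
 \E_P\{\E_\xi\Lambda(\G_n[\xi])\}^2
 =\E\{\Lambda(\G_n[\xi])\Lambda(\G_n[\xi'])\}
 \label{eq:twocopies}
\end{equation}
tends to zero, where $\xi'$ is an independent copy of $\xi$.

Fix an integer $J\ge1$. Round the multipliers to
$w_i=\operatorname{sign}(\xi_i)\min(\lfloor J|\xi_i|\rfloor/J,J)$, and define
$w_i'$ from $\xi_i'$ in the same way. By \eqref{eq:weights}, rounding changes
the right side of \eqref{eq:twocopies} by at most
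\[
 e_J=8B\int_0^\infty\pr(|\xi_1-w_1|>t)^{1/2}\,dt.
\]
Put $s_J=(\E w_1^2)^{1/2}$. As $J\to\infty$, dominated convergence gives
$e_J\to0$ and $s_J\to1$, because $w_1\to\xi_1$ and
$\max(|w_1|,|\xi_1-w_1|)\le|\xi_1|$.

Let $a,b$ range over the finitely many values with $p_a=\pr(w_1=a)>0$, and
let $N_{ab}$ count the indices with $(w_i,w_i')=(a,b)$. Grouping the
observations accordingly gives
\[
 (\G_n[w],\G_n[w'])=\sum_{a,b}(N_{ab}/n)^{1/2}\,(a\G^{ab},b\G^{ab}).
\]
Given the weights, the $\G^{ab}$ are independent empirical processes with
sample sizes $N_{ab}$. As a function of any one of them, the product
$\Lambda(\G_n[w])\Lambda(\G_n[w'])$ is $4J$-Lipschitz and bounded by $4$.
Replace them one at a time by independent copies $\G_P^{ab}$ of $\G_P$, and
then replace $N_{ab}/n$ by $p_ap_b$. With $\beta_0=0$, the expected product
changes by at most
\[
 4J\sum_{a,b}\E\bigl\{\beta_{N_{ab}}
 +B\,|(N_{ab}/n)^{1/2}-(p_ap_b)^{1/2}|\bigr\}.
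\]
This bound does not involve $P$. It tends to zero as $n\to\infty$, since
$N_{ab}/n\to_pp_ap_b>0$.

We are left with the jointly Gaussian pair
$\sum_{a,b}(p_ap_b)^{1/2}(a\G_P^{ab},b\G_P^{ab})$. Each component has the law
of $s_J\G_P$. They are independent because
$\sum_{a,b}ab\,p_ap_b=(\E w_1)^2=0$. The expected product is therefore
$\{\E\Lambda(s_J\G_P)\}^2\le(1-s_J)^2B^2$. So the upper limit of
\eqref{eq:twocopies} is at most $e_J+(1-s_J)^2B^2$. Let $J\to\infty$.
\end{proof}

\subsection{Limits of quantiles}

For $A\subseteq\cH_P$, let $c_n^\#(A)$ be the $(1-\alpha)$-quantile of
$(\sup_A\G_n^\#)_+$ given the sample. It is nondecreasing in $A$. Write
$\Phi$ for the standard normal distribution function.

\begin{lemma}[Quantiles along subsequences]
\label{lem:quantiles}
Let $A_n\subseteq\cH_P$ be nonempty and nonrandom. The variables
$Z_n=\sup_{A_n}\G_P$ are tight. Along any subsequence on which
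$Z_n\rightsquigarrow Z$, the following hold.
\begin{enumerate}[(i)]
\item The distribution function $\Gamma$ of $Z$ is continuous. The equation
$\Gamma(\gamma)=1-\alpha$ has exactly one solution, and $\gamma>0$.
\item $q_{1-\alpha}(Z_n)\to\gamma$, \ $\sup_{A_n}\G_n\rightsquigarrow Z$,
\ and \ $c_n^\#(A_n)\to_p\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tightness follows from $\E|Z_n|\le B$. Call a distribution function $D$
\emph{$\Phi$-convex} if $D\circ\Phi^{-1}$ is convex on $(0,1)$. This property
is preserved by weak limits: the three-point convexity inequality passes to
the limit at continuity points, and extends to all points by right
continuity.

Let $X_1,\ldots,X_N$ be jointly Gaussian standard normals with correlations
$\varrho_{jk}$. After deleting repetitions, ties have probability zero.
Split according to the index $j$ of the maximum, and use the independence of
$X_j$ and $(X_k-\varrho_{jk}X_j)_k$:
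\[
 \pr(\max_jX_j\le t)=\int_{-\infty}^t\sum_j
 \pr\{X_k-\varrho_{jk}X_j\le(1-\varrho_{jk})x\text{ for all }k\}\,d\Phi(x).
\]
The integrand is nondecreasing in $x$, since $\varrho_{jk}\le1$. Hence the
maximum has a $\Phi$-convex distribution function. Every direction has
variance one, so each $Z_n$ is an increasing limit of such maxima. Taking
weak limits twice shows that $\Gamma$ is $\Phi$-convex.

The convex function $\Gamma\circ\Phi^{-1}$ is continuous on $(0,1)$, with
limits $0$ and $1$ at the endpoints. Thus $\Gamma$ is continuous, and
$\Gamma/\Phi$ is nondecreasing and at most one. It follows that $\Gamma$ is
strictly increasing wherever it is positive, and that $\Gamma(0)\le1/2$. This
proves (i).

By (i), $\Gamma(\gamma-\epsilon)<1-\alpha<\Gamma(\gamma+\epsilon)$ for
$0<\epsilon<\gamma$, so $q_{1-\alpha}(Z_n)\to\gamma$. The second claim in
(ii) follows from $\beta_n\to0$. By Lemma~\ref{lem:multiplier} and Lipschitz
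approximation of indicators, the conditional distribution function of
$\sup_{A_n}\G_n^\#$ converges in probability to $\Gamma$ at
$\gamma\pm\epsilon$. Taking the positive part does not affect it at these
points, so $c_n^\#(A_n)\to_p\gamma$.
\end{proof}

\section{Proofs of the theorems}

\subsection{Removing the studentization}

For $z\in\ell^\infty(\cH_P)$, define
\[
 W_n(z)\coloneqq\sup\{z(h_{m,r})-n^{1/2}\lambda_P(m,r):
 m\in M_P,\ \sigma_P(m,r)>0\}.
\]
Such pairs exist because $\sigma_P$ is a nonzero pseudometric. So $W_n$ is
real valued and $1$-Lipschitz. For every $\eta>0$,
\begin{equation}
 \sup_{\cH_{P,0}}z\le W_n(z)\le
 \max\Bigl(\sup_{\cA_P(\eta)}z,\ \|z\|-n^{1/2}\eta\Bigr).
 \label{eq:drift}
\end{equation}
The right inequality splits the pairs according to whether
$\lambda_P\le\eta$. The left one is asserted for $z$ continuous on
$\overline{\cH_P}$, and holds because each binding direction is a limit of
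directions whose slack tends to zero.

Suppose that $\Delta_n\le1/2$. By \eqref{eq:zero}, $\sigma_P$ and
$\wh\sigma_n$ vanish on the same pairs. Those pairs never exclude a mean from
$\mathcal C_n(c)$. Hence, for all $c\ge0$,
\begin{equation}
 M_P\subseteq\mathcal C_n(c)\quad\Longleftrightarrow\quad T_n(M_P)\le c.
 \label{eq:event}
\end{equation}
On the other pairs, $T_n(m,r)$ and $T_n^\#(q,r)$ are obtained from
$\G_nh_{m,r}-n^{1/2}\lambda_P(m,r)$ and $\G_n^\#h_{q,r}$ by multiplying by
$\sigma_P/\wh\sigma_n$. These factors lie in
$I_n\coloneqq[(1+\Delta_n)^{-1},(1-\Delta_n)^{-1}]$, so they change a finite
supremum, or its quantile, by a factor in $I_n$. Therefore
\begin{equation}
 T_n(M_P)=\theta_nW_n(\G_n)\quad\text{for some }\theta_n\in I_n,
 \label{eq:statistic}
\end{equation}
and the cutoff $c$ of any set of pairs whose directions form the class $A$
satisfies
\begin{equation}
 \frac{c_n^\#(A)}{1+\Delta_n}\le c\le\frac{c_n^\#(A)}{1-\Delta_n}.
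 \label{eq:cutoff}
\end{equation}

\subsection{Localized calibration}

Put
\[
 K_n\coloneqq\min\{b_n/16,\ \tau_n/4,\ (n^{1/2}/b_n)^{1/2}\},\qquad
 \eta_n\coloneqq n^{-1/2}K_n,\qquad t_n\coloneqq n^{-1/2}\tau_n.
\]
By \eqref{eq:tuning}, $K_n\to\infty$, while $t_n$, $\eta_n$ and $b_n\eta_n$
tend to zero. Take $n$ so large that $t_n\le1/12$, and define
$u_n\to0$ by
\[
 1+u_n=(1+24t_n)\,\frac{1+2\eta_n+b_n\eta_n}{1-2\eta_n}.
\]
The two nonrandom classes are
\[
 A_n^-\coloneqq\cA_P(\eta_n),\qquad
 A_n^+\coloneqq\{h_{q,r}:q,r\in M_P(u_nF_P^\star)\}.
\]
Choose a nonrandom $m_0\in M_P$, and let
\[
 E_n\coloneqq\{\Delta_n\le1/2,\ \|\G_n\|\le K_n,\ F_n(m_0)\le K_nF_P^\star\}.
\]
Lemma~\ref{lem:moments} and Markov's inequality give $\pr_P(E_n)\to1$.

\begin{lemma}[Enclosure of the selected directions]
\label{lem:enclosure}
On $E_n$,
$A_n^-\subseteq\{h_{q,r}:(q,r)\in\wh{\mathcal B}_n\}\subseteq A_n^+$.
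\end{lemma}

\begin{proof}
On $E_n$, all pairs satisfy $\sigma_P/2\le\wh\sigma_n\le2\sigma_P$ and
\begin{equation}
 |\{F_n(q)-F_n(r)\}-\{F_P(q)-F_P(r)\}|\le\eta_n\sigma_P(q,r).
 \label{eq:error}
\end{equation}
Here \eqref{eq:zero} covers the pairs of variance zero.

Let $m\in M_P$. For every $r$, \eqref{eq:error} gives
$F_n(m)-F_n(r)\le2\eta_n\wh\sigma_n(m,r)$. By \eqref{eq:ratio} with $R=P_n$,
\[
 F_n(m)\le(1+16\eta_n)F_n(r)\le(1+n^{-1/2}b_n)F_n(r).
\]
Taking the infimum over $r$ shows that $m\in\wh M_n$. If also
$\sigma_P(m,r)>0$ and $\lambda_P(m,r)\le\eta_n$, then
$F_n(r)-F_n(m)\le2\eta_n\sigma_P(m,r)\le4\eta_n\wh\sigma_n(m,r)$. So
$T_n(m,r)\ge-4K_n\ge-\tau_n$, which proves the first inclusion.

Now let $(q,r)\in\wh{\mathcal B}_n$. As $q\in\wh M_n$, we have
$F_n(q)-F_n(m_0)\le n^{-1/2}b_nF_n(m_0)\le b_n\eta_nF_P^\star$. Then
\eqref{eq:error} and \eqref{eq:scale} give
\[
 F_P(q)-F_P^\star\le b_n\eta_nF_P^\star+2\eta_n\{F_P(q)+F_P^\star\},
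\]
that is, $(1+24t_n)F_P(q)\le(1+u_n)F_P^\star$. As $T_n(q,r)\ge-\tau_n$,
\eqref{eq:error} also gives
$F_P(r)-F_P(q)\le(2t_n+\eta_n)\sigma_P(q,r)\le3t_n\sigma_P(q,r)$. By
\eqref{eq:ratio}, $F_P(r)\le(1+24t_n)F_P(q)$. Thus $q$ and $r$ both lie in
$M_P(u_nF_P^\star)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:enclosure} and \eqref{eq:cutoff}, on $E_n$,
\begin{equation}
 \frac{c_n^\#(A_n^-)}{1+\Delta_n}\le c_n^{\mathrm L}
 \le\frac{c_n^\#(A_n^+)}{1-\Delta_n}.
 \label{eq:sandwich}
\end{equation}

\emph{Coverage.}
On $E_n$, \eqref{eq:drift} with $\eta=\eta_n$ gives
$W_n(\G_n)\le(\sup_{A_n^-}\G_n)_+$. By \eqref{eq:event},
\eqref{eq:statistic} and \eqref{eq:sandwich}, we then have
$M_P\subseteq C_n^{\mathrm L}$ as soon as
\begin{equation}
 \sup_{A_n^-}\G_n\le\frac{1-\Delta_n}{1+\Delta_n}\,c_n^\#(A_n^-).
 \label{eq:sufficient}
\end{equation}
Pass to a subsequence on which $A_n^-$ is always empty or never empty. In the
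first case, \eqref{eq:sufficient} holds throughout $E_n$. In the second, pass
to a further subsequence on which
$Z_n^-\coloneqq\sup_{A_n^-}\G_P\rightsquigarrow Z$. By
Lemma~\ref{lem:quantiles} and Slutsky's lemma, the probability of
\eqref{eq:sufficient} tends to $\Gamma(\gamma)=1-\alpha$. This proves the
coverage bound.

\emph{Exactness.}
Now let the laws belong to $\cP_s$. Since
$\varnothing\ne\cH_{P,0}\subseteq\overline{A_n^-}$, we are in the second
case, and we keep its subsequence. For large $n$ the event $E_n$ is nonempty,
so $A_n^-\subseteq A_n^+$. Every element of $A_n^+$ is at distance less than
$\delta_n\coloneqq n^{-1}+\omega_P(u_nF_P^\star)$ from $\cH_{P,0}$. With
$Z_n^+\coloneqq\sup_{A_n^+}\G_P$, path continuity therefore gives
\[
 T_P^0\le Z_n^-\le Z_n^+\le
 T_P^0+\sup_{\rho_P(h,g)<\delta_n}|\G_P(h)-\G_P(g)|.
\]
By \eqref{eq:secants}, $\delta_n\to0$, so the last term is $o_p(1)$ by
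Assumption~\ref{ass}(c). Hence $T_P^0$ and $Z_n^+$ also converge in law to
$Z$. Lemma~\ref{lem:quantiles}(i) gives $c_{P,\alpha}^0\to\gamma$.
Lemma~\ref{lem:quantiles}(ii), applied to both sides of \eqref{eq:sandwich},
gives $c_n^{\mathrm L}\to_p\gamma$. Thus
$c_n^{\mathrm L}-c_{P,\alpha}^0\to_p0$.

By \eqref{eq:drift}, $T_P^0\le W_n(\G_P)\le Z_n^-$ on the event
$\{2\|\G_P\|\le K_n\}$, whose probability tends to one. So
$W_n(\G_P)\rightsquigarrow Z$. Since $W_n$ is $1$-Lipschitz and
$\beta_n\to0$, also $W_n(\G_n)\rightsquigarrow Z$, and then
$T_n(M_P)\rightsquigarrow Z$ by \eqref{eq:statistic}. Finally,
\eqref{eq:event} and Slutsky's lemma give
$\pr_P(M_P\subseteq C_n^{\mathrm L})\to\Gamma(\gamma)=1-\alpha$.
\end{proof}

\subsection{Global calibration and the binding limit}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For any choice of sequences in \eqref{eq:tuning},
$C_n^{\mathrm L}\subseteq C_n^G$. So coverage follows from
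Theorem~\ref{thm:local}. Apply Lemma~\ref{lem:quantiles} to $A_n=\cH_P$.
Along a subsequence, $c_{P,\alpha}^G\to\gamma$, and $c_n^G\to_p\gamma$ by
\eqref{eq:cutoff}. Holding $P$ fixed in the same lemma shows that
$c_{P,\alpha}^G>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binding}]
Here $P$ is fixed. The index set of a bounded centred Gaussian process is
totally bounded in its $L^2$ distance, by Sudakov's inequality
\citep[Theorem~3.18]{LedouxTalagrand1991}. So $\overline{\cH_P}$ is compact.
Let $z$ be continuous on it. The sequence $W_n(z)$ is nonincreasing. If it
stays above a real number $a$, choose pairs with
$z(h_{m_n,r_n})-n^{1/2}\lambda_P(m_n,r_n)>a$. Their slack tends to zero, so
any accumulation point $h$ of their directions lies in $\cH_{P,0}$ and has
$z(h)\ge a$. Together with \eqref{eq:drift}, this shows that
$W_n(\G_P)\downarrow T_P^0$ pathwise, where $T_P^0=-\infty$ if
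$\cH_{P,0}=\varnothing$. Since $W_n$ is $1$-Lipschitz and $\beta_n\to0$,
$W_n(\G_n)$ has the same limit in law. So does $T_n(M_P)$, by
\eqref{eq:statistic}.
\end{proof}

\end{document}
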